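\documentclass[12pt,a4paper]{amsart}
\usepackage[top=25mm, bottom=25mm, left=27mm, right=27mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\nint}[1]{\lfloor #1\rceil}
\newcommand{\nn}[1]{\lvert\!|\!|#1|\!|\!\rvert}

\begin{document}

\title{Generalized polynomial orbits and multiple recurrence}
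\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized polynomials are built from ordinary polynomials by sums, products and integer parts. We prove that, for a single transformation, nilsystems contain every obstruction to orbit density and to multiple recurrence along such sequences. No restriction is placed on the constant terms or on the nesting of the brackets.

First, the maximal $\infty$-step pro-nilfactor of a minimal system $(X,T)$ is a topological characteristic factor along any essentially distinct generalized polynomials. It follows that generic orbits along them are dense in $X^d$ exactly when they are dense in the maximal equicontinuous factor.

Second, a family of generalized polynomials satisfies Szemer\'edi's theorem if and only if it satisfies van der Waerden's theorem, if and only if it is recurrent for open sets of minimal nilsystems. Sets of parameters of zero Banach density are disregarded throughout.
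\end{abstract}

\maketitle

\section{Introduction}

We first recall the problems and state the three main theorems, and then describe the method.

\subsection{Density problems}\

Qiu \cite{Qiu} proved that if $(X,T)$ is totally minimal and $p_1,\ldots,p_d$ are independent integer polynomials, then $\{(T^{p_1(n)}x,\ldots,T^{p_d(n)}x):n\in\Z\}$ is dense in $X^d$ for a residual set of points $x$. This does not follow from the corresponding ergodic theorem, because the invariant measures may have eigenvalues that the topological system lacks.

Ordinary polynomials are a small part of the class of sequences that belongs naturally with nilsystems. A \emph{generalized polynomial} is a function obtained from real polynomials by finitely many sums, products and integer parts, such as
\[
n\lfloor\sqrt[3]{2}\,n\rfloor
\qquad\text{or}\qquad
\big\lfloor \pi n\lfloor \sqrt2\,n^2+\tfrac13\rfloor\big\rfloor-n\lfloor\sqrt3\,n\rfloor+5 .
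\]
Bergelson and Leibman \cite{BL07} showed that the bounded ones are precisely the piecewise polynomial functions evaluated along orbits of nilsystems. Those used as iterates below are always maps $\Z\to\Z$.

\begin{ques}
When does a minimal system have a dense orbit along a given family of generalized polynomials?
\end{ques}

Call a subset of $\Z$ \emph{null} if it has zero upper Banach density. The indicator of any sufficiently sparse set is a generalized polynomial \cite{BK18}, so it is natural to disregard null sets of parameters. We call $q_0,\ldots,q_d$ \emph{essentially distinct} if $\{n:|q_i(n)-q_j(n)|\le C\}$ is null for all $i\neq j$ and all $C$.

\begin{Maintheorem}\label{thmA}
Let $(X,T)$ be a minimal system whose maximal equicontinuous factor is the rotation by $\alpha$ on a compact group $K$. Let $0,q_1,\ldots,q_d$ be essentially distinct generalized polynomials. The following are equivalent.
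\begin{enumerate}
\item For every null set $\cE$, the set $\{(T^{q_1(n)}x,\ldots,T^{q_d(n)}x):n\notin\cE\}$ is dense in $X^d$ for all $x$ in a dense $G_\delta$ subset of $X$.
\item For every null set $\cE$, the set $\{(q_1(n)\alpha,\ldots,q_d(n)\alpha):n\notin\cE\}$ is dense in $K^d$.
\end{enumerate}
\end{Maintheorem}

For a weakly mixing system $K$ is trivial, so (1) always holds. This was known for ordinary polynomials \cite{HSY19} and for a class of generalized ones \cite{ZZ21}. For a totally minimal system $K$ is connected, and Weyl's theorem gives back Qiu's result. As a new example, $tn\lfloor\sqrt[3]2\,n\rfloor$ is uniformly distributed modulo one for every irrational $t$ \cite{Ha93}. Hence every totally minimal system has a dense orbit along $n\lfloor\sqrt[3]2\,n\rfloor$.

\subsection{Topological characteristic factors}\

Let $\pi:X\to X_\infty$ be the maximal $\infty$-step pro-nilfactor of a minimal system. Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} proved that arithmetic progressions can be lifted from $X_\infty$ to $X$, and Qiu \cite{Qiu} did the same for polynomial progressions. Refinements, all for ordinary polynomials, are in \cite{HSY23,YY24,GKLMRR,Kou26}. We prove:

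\begin{Maintheorem}\label{thmB}
Let $q_0,\ldots,q_d$ be essentially distinct generalized polynomials. There is a null set $\cE_0$ with the following property. Let $(X,T)$ be minimal and let $U_0,\ldots,U_d\subset X$ be open. If
\[
\bigcap_{i=0}^dT^{-q_i(n_0)}\inte\pi(U_i)\neq\emptyset
\]
for some $n_0\notin\cE_0$, then the set of $n$ with $\bigcap_{i=0}^dT^{-q_i(n)}U_i\ne\emptyset$ is not null.
\end{Maintheorem}

For ordinary polynomials $\cE_0$ is empty, and Theorem \ref{thmB} gives Qiu's theorem in the form stated in \cite[Theorem 1.1]{GKLMRR}. Our proof does not use the main theorem of \cite{GHSWY} or of \cite{Qiu}, and it needs no almost one to one modification of $\pi$.

\subsection{Multiple recurrence}\

The problem of deciding which generalized polynomials are good for recurrence goes back to Bergelson and H\aa land \cite{BH96}. For multiple recurrence a sufficient condition is \emph{admissibility}, which roughly means that no constant terms occur at any stage of the construction \cite{BM10,ZK14}. For ordinary polynomials, Bergelson, Leibman and Lesigne \cite{BLL} found the exact condition, namely joint intersectivity. The next theorem gives a necessary and sufficient condition for all generalized polynomials.

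\begin{Maintheorem}\label{thmC}
For arbitrary generalized polynomials $q_1,\ldots,q_d$ the following are equivalent.
\begin{enumerate}
\item For every invertible measure preserving system $(X,\mu,T)$ and every $A$ with $\mu(A)>0$,
\[
\liminf_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}\mu\big(A\cap T^{-q_1(n)}A\cap\ldots\cap T^{-q_d(n)}A\big)>0 .
\]
\item Every subset of $\Z$ of positive upper Banach density contains a configuration $\{a,a+q_1(n),\ldots,a+q_d(n)\}$ for a syndetic set of $n$.
\item For every finite colouring of $\Z$, the set of $n$ for which some such configuration is monochromatic is not null.
\item For every minimal nilsystem $(Z,T)$ and every non-empty open $U\subset Z$, the set of $n$ with $U\cap T^{-q_1(n)}U\cap\ldots\cap T^{-q_d(n)}U\neq\emptyset$ is not null.
\end{enumerate}
\end{Maintheorem}

For general sets of integers, recurrence in nilsystems does not imply multiple recurrence, by an example of Alweiss (see \cite{Gr26}). Theorem \ref{thmC} shows that this cannot happen for generalized polynomials.

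\begin{cor}\label{corD}
Let $q$ be a generalized polynomial. The family $q,2q,\ldots,dq$ satisfies Theorem \ref{thmC}(1) for every $d$ if and only if $\{n:q(n)\in B\}$ is not null for every nil-Bohr$_0$ set $B$. In that case every family $p_1(q),\ldots,p_d(q)$ with $p_i\in\Z[t]$ and $p_i(0)=0$ satisfies it too.
\end{cor}

All our results concern powers of one transformation. We do not obtain the analogue of Theorem \ref{thmC} for several commuting transformations. See \cite{FS26} for recent work on that problem for ordinary polynomials.

\subsection{Strategy of the proofs}\

Off a null set, a generalized polynomial is locally an ordinary polynomial in $n$ and in the coordinates of a point moving on a nilmanifold. A shift of $n$ acts unipotently on such polynomials. This allows Bergelson's PET-induction \cite{Be87} to run in a single chart. A first induction shows that the Host--Kra factor $\cZ_\infty$ is characteristic (Theorem \ref{ergodic}), extending the polynomial case \cite{HK05b,Le05}.

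On a nilsystem the limit joining is in general not a finite sum of homogeneous measures, so the density point argument of \cite{BLL} does not apply. It is, however, semi-algebraic, and we obtain positivity from a wing along the diagonal (Lemma \ref{wing}). This leads to Theorem \ref{thmC}.

For Theorem \ref{thmB} a second induction, by the colour focusing of \cite{BL96} and \cite[Section 4]{Qiu}, reduces matters to the iterates $\nint{\gamma n}$. For these we use an invariant measure after all. The points at which such a progression starts contain an open subset of a \emph{measurable} nilfactor. An open set of a nilsystem cannot separate two points in a fibre of $\pi$ (Lemma \ref{joining}), so the extra measurable eigenvalues do no harm.

\subsection{The organization of the paper}\

Section \ref{pre} collects the preliminaries. In Section \ref{secA} we deduce Theorem \ref{thmA} from Theorem \ref{thmB}. Section \ref{secPET} sets up the induction and proves the ergodic theorem. Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{secB} and \ref{secC}.

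\section{Preliminaries}\label{pre}

We write $\nint t=\lfloor t+1/2\rfloor$ and $\|t\|=|t-\nint t|$. The symbol $\E_{n\in I}$ denotes the average over an interval $I\subset\Z$. Functions on probability spaces are real valued.

\subsection{Minimal systems and nil-Bohr sets}\

A \emph{system} is a homeomorphism $T$ of a compact metric space $X$, and $N(x,U)=\{n:T^nx\in U\}$. Under a factor map between minimal systems, the image of a non-empty open set has non-empty interior.

A \emph{nilsystem} is a translation on a compact nilmanifold. Each of its orbit closures is a minimal and uniquely ergodic nilsystem, whose measurable eigenfunctions are continuous \cite{HK18}. A \emph{nil-Bohr$_0$ set} is a set containing $N(z,O)$, where $O$ is an open neighbourhood of a point $z$ of a nilsystem. Such sets are syndetic and closed under finite intersections.

Let $\mathrm{GP}_0$ be the smallest class of functions $\Z\to\R$ that contains $n\mapsto n$ and is closed under real linear combinations, products and $u\mapsto\nint u$. We use the following facts.
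\begin{enumerate}
\item[(F1)] For minimal $X$, the factor $X_\infty=X/\mathbf{RP}^{[\infty]}(X)$ is an inverse limit of minimal nilsystems \cite{SY12,DDMSY}.
\item[(F2)] If $x\ne x'$ and $\pi(x)=\pi(x')$, then $N(x,V')$ contains finite IP-sets of every length, for every neighbourhood $V'$ of $x'$ \cite[Proposition 8.1.5]{HSY16}.
\item[(F3)] A nil-Bohr$_0$ set $B$ meets every finite IP-set of sufficiently large length \cite{HSY16,BL18}. In particular there is $r$ such that $B$ meets $\{n,2n,\ldots,rn\}$ for every $n$.
\item[(F4)] A set is nil-Bohr$_0$ if and only if it contains $\{n:\max_j\|u_j(n)\|<\epsilon\}$ for some $\epsilon>0$ and finitely many $u_j\in\mathrm{GP}_0$ \cite[Theorem B]{HSY16}.
\item[(F5)] Every nil-Bohr$_0$ set contains $\{n:S\cap(S-n)\cap\ldots\cap(S-dn)\neq\emptyset\}$ for some $d$ and some syndetic $S$ \cite[Theorem A]{HSY16}.
\end{enumerate}

\begin{lemma}\label{joining}
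Let $X$ be minimal, let $Z$ be a nilsystem, and let $J\subset X\times Z$ be closed and invariant. If $(x,z)\in J$ and $\pi(x')=\pi(x)$, then $(x',z)\in J$.
\end{lemma}

\begin{proof}
Assume $x'\neq x$. By (F2) and (F3), $N(x,V')$ meets $N(z,O)$ for all neighbourhoods $V'$ of $x'$ and $O$ of $z$.
\end{proof}

\subsection{Host--Kra factors}\

For an ergodic system $(X,\mu,T)$ put $\nn f_1=|\int f\,d\mu|$ and
\[
\nn f_{s+1}^{2^{s+1}}=\lim_{N\to\infty}\E_{m\in[1,N]}\nn{f\cdot T^mf}_s^{2^s}.
\]
There is a factor $\cZ_\infty$, an inverse limit of ergodic nilsystems, such that $\E(f|\cZ_\infty)=0$ if and only if $\nn f_s=0$ for all $s$ \cite{HK05,HK18}. If $|g|\le1$, the mean ergodic theorem for $T\times T$ gives
\begin{equation}\label{U2}
\limsup_{|I|\to\infty}\E_{m\in I}\Big|\int f\cdot T^mg\,d\mu\Big|\le\nn f_2 .
\end{equation}

\subsection{Generalized polynomials in charts}\label{charts}\

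A function on a nilmanifold is \emph{piecewise polynomial} if, in Malcev coordinates, it is polynomial on each member of a finite partition into semi-algebraic sets. We need the following theorem.

\begin{theorem}[{\cite[Theorems A and B]{BL07}}]\label{BLthm}
A bounded map $u:\Z^m\to\R^l$ has generalized polynomial coordinates if and only if it is a piecewise polynomial map evaluated along an orbit of a $\Z^m$-action by translations on a nilmanifold. The action can be chosen ergodic. Along every F\o lner sequence, $u$ is then equidistributed for the image of Haar measure under that map.
\end{theorem}

Let $(Y,\tau)$ be a connected minimal nilsystem. We can write $Y=G/\Gamma$ with $G$ connected and simply connected, so that $\tau$ is induced by $u\mapsto g\psi(u)$, where $\psi$ is a unipotent automorphism preserving $\Gamma$ \cite{HK18}. The lifts of $\tau^k$ to $G$ have the form $\Phi(u)=g'\psi^k(u)\gamma$ with $g'\in G$ and $\gamma\in\Gamma$.

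The lower central series of $G\rtimes\langle\psi\rangle$ gives a flag $\mathfrak g=\mathfrak g_1\supset\mathfrak g_2\supset\cdots$ with $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$ and $(d\psi-1)\mathfrak g_j\subset\mathfrak g_{j+1}$. Take exponential coordinates adapted to this flag. Give weight $j$ to those of $\mathfrak g_j/\mathfrak g_{j+1}$, and weight $1$ to an extra real variable $n$. Let $\cR$ be the ring of real polynomials on $\R\times G$. Let $\cR_0$ consist of those not involving $n$, and let $\cR_i$ be spanned by $\cR_0$ and the polynomials of weighted degree at most $i$. Thus $\cR_1=\R n+\cR_0$.

By the Campbell--Hausdorff formula, a lift $\Phi$ changes each coordinate by a polynomial of smaller weight. Hence, for $i\geq1$,
\begin{equation}\label{unip}
Q\in\cR_i\quad\Longrightarrow\quad Q(n+k,\Phi u)-Q(n,u)\in\cR_{i-1}.
\end{equation}

A \emph{chart} is a connected open set $O\subset Y$ with a continuous section $w:O\to G$ whose image is bounded and semi-algebraic. The boundary of a chart has Haar measure zero. Given $z\in Y$ and $Q\in\cR$, we write
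\[
Q[n]=Q\big(n,w(\tau^nz)\big)\qquad(n\in N(z,O)).
\]
If $Q\in\cR_0$ and $Q[n]\in\Z$ for all $n\in N(z,O)$, then $Q$ is constant, by minimality and connectedness.

\begin{lemma}\label{level}
If $Q$ is not constant, then $\{n:Q[n]=c\}$ is null for all $z$ and $c$.
\end{lemma}

\begin{proof}
Regard $Q-c$ as a polynomial in $n$. Its leading coefficient is a non-zero polynomial on $G$, so it is bounded away from zero on $w(O)$ outside a closed set of arbitrarily small measure. The other coefficients are bounded on $w(O)$. Now apply unique ergodicity.
\end{proof}

\begin{lemma}\label{pieces}
Let $q_0,\ldots,q_d$ be generalized polynomials. Up to a null set, $\Z$ is a finite disjoint union of sets $E=bN(z,O)+r$ with the following properties. The set $O$ is a chart of a connected minimal nilsystem, the function $1_E$ is a generalized polynomial, and there are $Q_i\in\cR$ with
\[
q_i(bn+r)=Q_i[n]\qquad\text{for all }n\in N(z,O).
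\]
\end{lemma}

\begin{proof}
Since $\lfloor v\rfloor=v-\{v\}$, induction shows that every generalized polynomial is a finite sum $\sum_jn^ju_j(n)$, where the $u_j$ are bounded generalized polynomials. Apply Theorem \ref{BLthm} to all the $u_j$ together. Let $b$ be the number of components of the resulting nilmanifold; the $b$-th power of the translation is minimal on each component. As charts, take the connected components of the interiors of the semi-algebraic sets inside the open coordinate cubes. What remains is a closed set of measure zero, and it is visited along a null set.
\end{proof}

We call these sets $E$ the \emph{pieces} of the family. When working on one piece we replace $q_i(n)$ by $q_i(bn+r)$, so that $b=1$ and $r=0$. If $Q_i-Q_j\in\cR_0$, then $q_i-q_j$ is constant on the piece. This never happens when the family is essentially distinct.

\begin{lemma}\label{return}
Let $E$ be a piece and $n_0\in E$. Let $x$ be a point of a nilsystem $(Z,T)$, and let $U_i$ be an open set containing $T^{q_i(n_0)}x$ for $0\le i\le d$. Then the set of $n\in E$ with $T^{q_i(n)}x\in U_i$ for all $i$ is syndetic.
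\end{lemma}

\begin{proof}
We may assume $n_0=0$. Put $w_0=w(z)$ and let $\Phi$ be a lift of $\tau$. The sequence $h(n)=w_0^{-1}\Phi^n(w_0)$ has polynomial coordinates, all vanishing at $0$. When $\tau^nz$ is close to $z$, the element $w_0^{-1}w(\tau^nz)$ is the representative of $h(n)\Gamma$ whose Malcev coordinates lie in $[-\frac12,\frac12)$. This representative is computed by subtracting nearest integers one coordinate at a time, so its coordinates belong to $\mathrm{GP}_0$.

Therefore $q_i(n)-q_i(0)$ agrees on a nil-Bohr$_0$ set with an integer valued $v_i\in\mathrm{GP}_0$. Since $u\circ v_i\in\mathrm{GP}_0$ for every $u\in\mathrm{GP}_0$, two applications of (F4) show that the set in question is nil-Bohr$_0$.
\end{proof}

\subsection{Limit joinings of nilsystems}\

Let $(Z,T)$ be a minimal nilsystem with Haar measure $m$. Malcev coordinates identify an open subset of $Z$ of full measure with a finite disjoint union $\Omega$ of open cubes, and they identify $m$ with a multiple of Lebesgue measure. The next three lemmas are immediate when $Z$ is finite, so we assume that it is not.

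\begin{lemma}\label{semialg}
Let $q_0,\ldots,q_d$ and $1_E$ be generalized polynomials. There is a measure $\lambda$ on $\Omega^{d+1}$, with all marginals at most $m$, such that
\[
\lim_{|I|\to\infty}\E_{n\in I}1_E(n)\int\prod_{i=0}^dT^{q_i(n)}f_i\,dm=\int f_0\otimes\cdots\otimes f_d\,d\lambda
\]
for all bounded measurable $f_i$. It is a finite sum of positive multiples of measures $F_*(\mathrm{Leb}|_S)$, where $S$ is a bounded open semi-algebraic subset of a Euclidean space and $F:S\to\Omega^{d+1}$ is polynomial.
\end{lemma}

\begin{proof}
Fix $x\in Z$. By Theorem \ref{BLthm}, the function $1_E(n)$ and the coordinates of the points $T^{k+q_i(n)}x$ form a bounded generalized polynomial map of $(n,k)\in\Z^2$. It is equidistributed, along all boxes, for a piecewise polynomial image of Lebesgue measure. Take boxes that are much longer in $k$ than in $n$, and use the unique ergodicity of $Z$. This gives the formula for continuous $f_i$. The marginals are at most $m$, so the formula extends to bounded $f_i$, and the boundaries of the cubes may be discarded.
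\end{proof}

\begin{lemma}\label{lsc}
If $g\ge0$ is continuous on $Z$, there is a lower semicontinuous $D\ge0$ on $Z$ such that $\int f\otimes g\otimes\cdots\otimes g\,d\lambda=\int fD\,dm$ for all bounded $f$.
\end{lemma}

\begin{proof}
Consider one summand, with $F=(F_0,\ldots,F_d)$. The image of $\mathrm{Leb}|_S$ under $F_0$ is absolutely continuous, so by Sard's theorem the critical set of $F_0$ has measure zero. On the complement of that set, write $\prod_{i\geq1}g\circ F_i$ as a countable sum of non-negative continuous functions with compact support. The image of each of these under the submersion $F_0$ has a continuous density. The sum of these densities is lower semicontinuous.
\end{proof}

\begin{lemma}\label{wing}
If $\lambda(U^{d+1})>0$ for every non-empty open $U\subset Z$, then $\lambda(A^{d+1})>0$ whenever $m(A)>0$.
\end{lemma}

\begin{proof}
The semi-algebraic sets $\{x\in\Omega:(x,\ldots,x)\in\overline{F(S)}\}$, one for each summand of $\lambda$, cover $\Omega$. So the interior $\Omega'$ of one of them satisfies $m(A\cap\Omega')>0$. By semi-algebraic choice \cite{vdD} there is a semi-algebraic map $\theta:\Omega'\times(0,1)\to S$ with
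\[
|F_i(\theta(x,t))-x|<t\qquad(0\le i\le d).
\]
We apply analytic cell decomposition and Puiseux's theorem with parameters \cite{Pa84}. They give an integer $r\ge1$ such that $\theta(x,t^r)$ extends analytically to a neighbourhood of $(x,0)$, for all $x$ outside a semi-algebraic set of smaller dimension. Hence there is a closed ball $B\subset\Omega'$ with $m(A\cap B)>0$ on which each map $F_i(\theta(\cdot,t))$ tends to the identity in $C^1$ as $t\to0$.

If $\phi$ tends to the identity in $C^1(B)$, then $1_A\circ\phi\to1_A$ in $L^1(B)$. This is clear for continuous functions, and it passes to $1_A$ because $\phi$ is eventually injective with Jacobian close to $1$.

Fix a small $t$. The set $\theta(B,t)$ is compact in the open set $S$. So for all sufficiently small vectors $s$, the maps $F_i(\theta(\cdot,t)+s)$ are defined on $B$ and are $C^1$-close to the identity. Thus
\[
m\{x\in B:F(\theta(x,t)+s)\in A^{d+1}\}>0
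\]
for all such $s$. By Fubini's theorem there is $x$ for which $F(\theta(x,t)+s)\in A^{d+1}$ for a set of $s$ of positive measure. Therefore $F^{-1}(A^{d+1})$ has positive Lebesgue measure.
\end{proof}

\section{Proof of Theorem \ref{thmA} assuming Theorem \ref{thmB}}\label{secA}

We use Frantzikinakis's joint ergodicity criterion \cite[Theorem 1.1]{Fr23}. Its seminorm hypothesis holds automatically on a nilsystem, where $\nn\cdot_s$ is a norm for large $s$. In that case it reads as follows.

\begin{theorem}\label{JE}
Let $(Z,m,T)$ be an ergodic nilsystem and let $a_1,\ldots,a_d$ be integer sequences. Suppose that $\E_{j\in[1,N]}\,\zeta_1^{a_1(j)}\cdots\zeta_d^{a_d(j)}\to0$ for all eigenvalues $\zeta_1,\ldots,\zeta_d$ of $T$ that are not all $1$. Then for all bounded $f_i$,
\[
\E_{j\in[1,N]}\prod_{i=1}^dT^{a_i(j)}f_i\longrightarrow\prod_{i=1}^d\int f_i\,dm\quad\text{in }L^2(m).
\]
\end{theorem}

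\begin{proof}[Proof of Theorem \ref{thmA}]
It is clear that (1) implies (2). Assume (2). Put $q_0=0$ and let $\cE_0$ be given by Theorem \ref{thmB}. Any dense subset of $K^d$ contains an equidistributed sequence. So there are $n_j\notin\cE_0$ such that $(q_1(n_j)\alpha,\ldots,q_d(n_j)\alpha)$ is equidistributed in $K^d$.

Let $U_0,\ldots,U_d\subset X$ be non-empty and open. By (F1), there is a minimal nilsystem factor $Z$ of $X_\infty$ such that each $\inte\pi(U_i)$ contains the preimage of a non-empty open set $U_i'\subset Z$. Every eigenvalue of $Z$ has the form $\chi(\alpha)$ for a character $\chi$ of $K$. Hence Theorem \ref{JE} applies to $a_i(j)=q_i(n_j)$, and it gives $j$ with $\bigcap_iT^{-q_i(n_j)}U_i'\neq\emptyset$.

By Theorem \ref{thmB}, for every null set $\cE$ the open set
\[
\bigcup_{n\notin\cE}\ \bigcap_{i=1}^dT^{-q_i(n)}U_i
\]
meets $U_0$. As $U_0$ is arbitrary, this open set is dense. Intersecting over all $U_1,\ldots,U_d$ in a countable base gives (1).
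\end{proof}

\section{The PET-induction and the ergodic theorem}\label{secPET}

\subsection{The PET-induction}\

Let $P$ be an abelian group that is the union of subgroups $0=P_0\subset P_1\subset\cdots$. Let $\cB\subset P$ be finite and let $y\in\cB$. We call a finite set $\cB'\supset\cB\setminus\{y\}$ a \emph{successor} of $(\cB,y)$ if for every $Q'\in\cB'$ there are $i\geq1$ and $Q\in\cB$ with
\[
Q-y\in P_i\setminus P_{i-1}\quad\text{and}\quad Q'-Q\in P_{i-1}.
\]
The following is Bergelson's termination argument \cite{Be87}.

\begin{lemma}\label{PET}
There is a translation invariant map $\omega$ from the finite subsets of $P$ to a well-ordered set with the following property. Every non-empty $\cB$ contains an element $y$, its \emph{pivot}, such that $\omega(\cB')<\omega(\cB)$ for all successors $\cB'$ of $(\cB,y)$.
\end{lemma}

\begin{proof}
Let $c_i(\cB,y)$ be the number of cosets of $P_{i-1}$ met by $(\cB-y)\cap(P_i\setminus P_{i-1})$. Order finitely supported sequences $(c_i)$ by comparing them at the last place where they differ. Let $\omega(\cB)$ be the minimum of $(c_i(\cB,y))_i$ over $y\in\cB$, and let the pivot attain it. Let $\omega(\emptyset)$ be a new least element.

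If $\cB=\{y\}$, its only successor is empty. Otherwise let $i$ be least with $c_i(\cB,y)>0$, and take $y'\in\cB$ with $y'-y\in P_i\setminus P_{i-1}$. For every successor $\cB'$ we have $y'\in\cB'$, $c_j(\cB',y')=c_j(\cB,y)$ for $j>i$, and $c_i(\cB',y')=c_i(\cB,y)-1$.
\end{proof}

\subsection{The first step: linear iterates}\

In the rest of this section $(X,\mu,T)$ is ergodic and all functions are bounded by $1$. We use van der Corput's inequality in the following form. For a bounded sequence $(v_n)$ in a Hilbert space and intervals $I_j$ with $|I_j|\to\infty$,
\begin{equation}\label{vdC}
\limsup_j\|\E_{n\in I_j}v_n\|^2\le\limsup_{H\to\infty}\E_{k\in[1,H]}\limsup_j\E_{n\in I_j}|\langle v_{n+k},v_n\rangle| .
\end{equation}
Estimates like the next one are well known; compare \cite{Fr10}.

\begin{lemma}\label{linear}
Let $r\geq1$, let $\gamma_0,\ldots,\gamma_r$ be distinct reals, and let $a_i:\Z\to\Z$ satisfy $|a_i(n)-\gamma_in|\le C_0$. There is $C$, depending only on $C_0$ and the $\gamma_i$, such that
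\[
\limsup_{|I|\to\infty}\E_{n\in I}\Big|\int\prod_{i=0}^rT^{a_i(n)}f_i\,d\mu\Big|\le C\nn{f_0}_{r+1}.
\]
\end{lemma}

\begin{proof}
For $r=1$, the map $a_1-a_0$ is boundedly many to one and sends $I$ into an interval of comparable length. So \eqref{U2} applies.

Let $r>1$ and put $b_i=a_i-a_r$. Apply Cauchy--Schwarz, and then \eqref{vdC} to $v_n=\pm\prod_{i<r}T^{b_i(n)}f_i$, where the sign is that of the integral. We have
\[
b_i(n+k)-b_i(n)=\nint{(\gamma_i-\gamma_r)k}+e_i
\]
with $e_i$ in a fixed finite set. Sum over the possible $e_i$ and use the induction hypothesis. The square of the left-hand side is then at most a constant times
\[
\limsup_{H\to\infty}\E_{k\in[1,H]}\sum_{e_0}\nn{f_0\cdot T^{\nint{(\gamma_0-\gamma_r)k}+e_0}f_0}_r .
\]
The exponent is again boundedly many to one in $k$ and grows linearly. By H\"older's inequality the last expression is at most a constant times $\nn{f_0}_{r+1}^2$.
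\end{proof}

\subsection{The general case}\

\begin{theorem}\label{ergodic}
Let $E$ be a piece of the family $q_0,\ldots,q_d$ on which $q_i-q_0$ is non-constant for every $i\geq1$. If $\E(f_0|\cZ_\infty)=0$, then
\[
\lim_{|I|\to\infty}\E_{n\in I}1_E(n)\Big|\int\prod_{i=0}^dT^{q_i(n)}f_i\,d\mu\Big|=0 .
\]
\end{theorem}

\begin{proof}
Fix the nilsystem $(Y,\tau)$ and the point $z$ that belong to $E$. A \emph{configuration} consists of
\begin{itemize}
\item a chart $O$;
\item a finite set $\cA\subset\cR$ containing $0$, whose members are integer valued on $N(z,O)$ and pairwise incongruent modulo $\cR_0$;
\item functions $f_Q$ for $Q\in\cA$, where the function attached to $0$ is the given $f_0$.
\end{itemize}
Call it \emph{bad} if the averages of $1_{N(z,O)}(n)\,|\int\prod_QT^{Q[n]}f_Q\,d\mu|$ fail to tend to $0$ along some sequence of intervals $I_j$ with $|I_j|\to\infty$.

Two polynomials that are congruent modulo $\cR_0$ and integer valued on $N(z,O)$ differ by a constant, so their terms can be merged into one. After subtracting $q_0$ and merging, we see that it suffices to prove that no configuration is bad.

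If $\cA\subset\cR_1$, then the iterates have the form $\gamma n+O(1)$ with distinct slopes. Lemma \ref{linear} shows that the configuration is not bad. (If $\cA=\{0\}$, use $\int f_0\,d\mu=0$.)

Now let a bad configuration satisfy $\cA\subset\cR_s$ with $s\geq2$, and let $y\in\cA\setminus\cR_{s-1}$. We perform one \emph{step at $y$}. Apply Cauchy--Schwarz and \eqref{vdC} to
\[
v_n=\pm1_{N(z,O)}(n)\prod_{Q\neq y}T^{(Q-y)[n]}f_Q ,
\]
where the sign is that of the integral. We obtain
\begin{equation}\label{positive}
\limsup_{H\to\infty}\E_{k\in[1,H]}\limsup_j\E_{n\in I_j}|\langle v_{n+k},v_n\rangle|>0 .
\end{equation}
For each $k$, the set $O\cap\tau^{-k}O$ is a finite disjoint union of charts $O'$. On each of them $w\circ\tau^k=\Phi\circ w$ for a single lift $\Phi$ of $\tau^k$. For $n\in N(z,O')$ we have
\begin{equation}\label{newconf}
|\langle v_{n+k},v_n\rangle|=\Big|\int\prod_{Q\neq y}T^{Q[n]}f_Q\cdot T^{Q'[n]}f_Q\,d\mu\Big|,
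\end{equation}
where
\[
Q'(n,u)=y(n,u)+(Q-y)(n+k,\Phi u).
\]
Call $O'$ \emph{degenerate} if some $Q'$ lies in $\cR_0$. We show that the degenerate charts contribute nothing to \eqref{positive}.

If $Q-y\in\cR_1$, then $Q'\equiv Q$ modulo $\cR_0$. Also $Q\neq0$, because $y\notin\cR_1$. So $Q'\notin\cR_0$ in this case.

If $Q-y\notin\cR_1$, then the partial derivative $R=\frac{\partial}{\partial n}(Q-y)$ is not constant. Suppose $Q'\in\cR_0$. Differentiating in $n$ at $n=0$ gives
\[
R\big(k,w(\tau^kz')\big)=-\frac{\partial y}{\partial n}\big(0,w(z')\big)\qquad\text{for all }z'\in O'.
\]
By Lemma \ref{level}, for each fixed $z'\in O$ this equation holds only for a null set of $k$. By dominated convergence, the total Haar measure of the degenerate charts has Ces\`aro mean $0$ in $k$. Unique ergodicity then shows that they contribute nothing to \eqref{positive}.

Hence there are $k$ and a non-degenerate $O'$ on which \eqref{newconf} does not tend to zero on average. After merging we have a new bad configuration. By non-degeneracy, the function attached to $0$ is still $f_0$. By \eqref{unip}, the new configuration meets no new coset of $\cR_{s-1}$. Moreover, let $\cB$ be the part of $\cA$ in the coset $y+\cR_{s-1}$, viewed in $P=\cR/\cR_0$ with $P_i=\cR_i/\cR_0$. The step replaces $\cB$ by a successor of $(\cB,y)$.

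By Lemma \ref{PET}, finitely many steps at pivots empty any given non-zero coset of $\cR_{s-1}$. Doing this for each such coset in turn, we reach a bad configuration inside $\cR_{s-1}$. Repeating the process, we reach one inside $\cR_1$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}

Throughout this section $(X,T)$ is minimal and $\pi:X\to X_\infty$ is the factor map.

\subsection{A stronger result}\

Fix a connected minimal nilsystem $(Y,\tau)$, a chart $(O,w)$ and a point $z\in O$. Call a set of integers \emph{basic} if it is $N(z',O')\setminus\cE$, where $O'$ is an open neighbourhood of a point $z'$ of some nilsystem and $\cE$ is null. The basic sets are non-empty, and they generate a filter $\cF$. If $F$ is basic, then
\[
F-k\in\cF\qquad\text{for all }k\in F\cup\{0\}.
\]
We say that something holds for \emph{most} $n$ if it holds on a member of $\cF$.

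Let $\cP$ be the group of all $Q\in\cR$ such that $Q[0]=0$ and $Q[n]\in\Z$ for most $n$. Put $\cP_i=\cP\cap\cR_i$. An element of $\cP_0$ takes small integer values for most $n$, so $\cP_0=0$ by Lemma \ref{level}. Similarly, a non-zero $Q\in\cP_1$ satisfies $Q[n]=\nint{\gamma n}$ for most $n$, for some $\gamma\ne0$.

Let $Q\in\cP$ be integer valued on a basic set $F\subset N(z,O)$, and let $k\in F\cup\{0\}$. Let $\Phi_k$ be the lift of $\tau^k$ with $w\circ\tau^k=\Phi_k\circ w$ near $z$. Define
\[
\partial_kQ(n,u)=Q(n+k,\Phi_ku)-Q[k].
\]
Then $\partial_0Q=Q$, the map $\partial_k$ is additive, $\partial_kQ\in\cP$, and
\begin{equation}\label{cocycle}
Q[n+k]=Q[k]+\partial_kQ[n]\qquad\text{for most }n.
\end{equation}
We need two more properties.
\begin{enumerate}
\item[(P1)] If $Q\in\cP_i$ with $i\geq1$, then $\partial_kQ-Q\in\cP_{i-1}$. In particular $\partial_k$ is injective.
\item[(P2)] If $Q\notin\cP_1$ and $Q'\in\cP$, then $\{k:\partial_kQ=Q'\}$ is null.
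\end{enumerate}
Property (P1) follows from \eqref{unip}. For (P2), the equality $\partial_kQ=Q'$ gives $\frac{\partial Q}{\partial n}[k]=\frac{\partial Q'}{\partial n}[0]$. Since $\frac{\partial Q}{\partial n}$ is not constant, Lemma \ref{level} applies.

A \emph{problem} on a finite set $\cA\subset\cP$ is a family of open sets $V_Q\subset X$, $Q\in\cA$, with
\[
\bigcap_{Q\in\cA}\inte\pi(V_Q)\neq\emptyset .
\]
It is \emph{solvable} if every $F\in\cF$ contains an $n$ with $\bigcap_{Q\in\cA}T^{-Q[n]}V_Q\neq\emptyset$. We call $\cA$ \emph{good} if every problem on it is solvable. These notions do not change when $\cA$ is translated by an element of $\cP$.

\begin{theorem}\label{strong}
Every finite subset of $\cP$ is good.
\end{theorem}

\subsection{The first step: linear iterates}\

\begin{lemma}\label{beatty}
Let $\gamma_1,\ldots,\gamma_s$ be distinct non-zero reals. Let $V,V'\subset X$ be non-empty open sets with $\pi(V)\subset\pi(V')$. Then the set of $n\geq1$ with
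\[
V'\cap T^{-\nint{\gamma_1n}}V\cap\ldots\cap T^{-\nint{\gamma_sn}}V\ne\emptyset
\]
has positive lower density.
\end{lemma}

\begin{proof}
Let $\mu$ be an ergodic measure on $X$. It has full support. Put
\[
\Lambda_N(f;\phi)=\E_{n\in[1,N]}\int f\prod_{i=1}^sT^{\nint{\gamma_in}}\phi\,d\mu .
\]
Apply the Furstenberg--Katznelson theorem \cite{FK78} to the time-$\gamma_i$ maps of the suspension flow on $X\times[0,1)$ and to the set $V\times[0,\frac12)$. This gives
\[
c:=\liminf_N\Lambda_N(1_V;1_V)>0 .
\]
The maps $n\mapsto\nint{\gamma_in}$ are boundedly many to one and grow linearly. By the mean ergodic theorem there is $C$, depending only on the $\gamma_i$, such that
\[
\limsup_N|\Lambda_N(f;\phi)-\Lambda_N(f;\phi')|\le C\|\phi-\phi'\|_{1}\int f\,d\mu
\]
for all bounded $f\geq0$ and all $\phi,\phi'$ with values in $[0,1]$.

Fix $\eta$ with $0<2C\eta<c$. Choose a measurable factor map $h:X\to Z$ onto an ergodic nilsystem, and a continuous $g:Z\to[0,1]$, with $\|\E(1_V|\cZ_\infty)-g\circ h\|_1<\eta$. By Lemma \ref{linear} we may replace $1_V$ by $\E(1_V|\cZ_\infty)$ in the second argument of $\Lambda_N$. By Lemmas \ref{semialg} and \ref{lsc}, there is then a lower semicontinuous $D$ on $Z$ such that
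\begin{equation}\label{approx}
\limsup_N\Big|\Lambda_N(f;1_V)-\int f\cdot D\circ h\,d\mu\Big|\le C\eta\int f\,d\mu
\end{equation}
for all bounded $f\geq0$.

The set $U=\{D>C\eta\}$ is open in $Z$. Taking $f=1_V$ in \eqref{approx} gives $\int_VD\circ h\,d\mu>C\eta$, so $\mu(V\cap h^{-1}U)>0$. Thus the support $J\subset X\times Z$ of $(\mathrm{id}\times h)_*\mu$ meets $V\times U$. The set $J$ is closed and invariant, and $\pi(V)\subset\pi(V')$. By Lemma \ref{joining}, $J$ also meets $V'\times U$. This means that $\mu(V'\cap h^{-1}U)>0$.

Finally, let $f$ be the indicator of $V'\cap h^{-1}U$. Then \eqref{approx} gives
\[
\liminf_N\Lambda_N(1_{V'};1_V)\ge\int f\cdot(D\circ h-C\eta)\,d\mu>0 .\qedhere
\]
\end{proof}

\subsection{Two reductions}\

Call a problem \emph{special} if all of its sets, with one possible exception, are equal.

\begin{lemma}\label{onevertex}
Suppose that every special problem on every set $\partial_k\cA$ is solvable. Then $\cA$ is good.
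\end{lemma}

\begin{proof}
Write $\cA=\{Q_1,\ldots,Q_t\}$. Let $V_1,\ldots,V_t$ be a problem on $\cA$, and put $W=\bigcap_i\inte\pi(V_i)$. Let $F\subset N(z,O)$ be a basic set on which all the $Q_i$ are integer valued. Put $V_i^j=V_i$ for $i\le j$ and $V_i^j=\pi^{-1}W$ for $i>j$. We show by induction on $j$ that there is $k$ with
\[
V:=\bigcap_{i=1}^tT^{-Q_i[k]}V_i^j\neq\emptyset,
\]
where $k=0$ if $j=0$ and $k\in F$ if $j\geq1$. The case $j=0$ is clear, and the case $j=t$ proves the lemma.

Suppose that $k$ has been found for some $j<t$. Attach the set $V'=T^{-Q_{j+1}[k]}V_{j+1}$ to $\partial_kQ_{j+1}$, and attach $V$ to all other members of $\partial_k\cA$. We have $\pi(V)\subset T^{-Q_{j+1}[k]}W\subset\pi(V')$, and $\pi(V)$ has non-empty interior. So this is a special problem. Solve it with an $n\in F-k$ that satisfies \eqref{cocycle} for all the $Q_i$. Then $n+k$ works for $j+1$.
\end{proof}

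\begin{lemma}\label{focus}
Let $s\geq2$. Inside one coset of $\cP_s$, let $L_0$ be a coset of $\cP_{s-1}$, and let $L$ be a union of other cosets of $\cP_{s-1}$. Assume that all finite subsets of $L$ are good. Let $\cA\subset L$ and $\cB\subset L_0$ be finite. Then every problem on $\cA\cup\cB$ in which all members of $\cB$ carry the same set $V$ is solvable.
\end{lemma}

\begin{proof}
We use induction on $\omega(\cB)$, for all $\cA$ at once. If $\cB$ is empty, the claim is the hypothesis. Otherwise translate so that the pivot of $\cB$ is $0$. Then $L_0=\cP_{s-1}$, and $L$ is disjoint from $\cP_1$. After shrinking $V$ we may assume that $\pi(V)\subset\pi(V_Q)$ for all $Q\in\cA$.

Let $F\subset N(z,O)$ be a basic set on which all members of $\cA\cup\cB$ are integer valued. By (P2), after removing a null set from $F$ we may assume that
\begin{equation}\label{distinct}
\partial_kQ\notin\cA\qquad\text{for all }k\in F\text{ and }Q\in\cA .
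\end{equation}
By minimality, $X=TV\cup\ldots\cup T^rV$ for some $r$.

We construct points $x_0,\ldots,x_r$, indices $a_0,\ldots,a_r\in[1,r]$ and integers $n_1,\ldots,n_r$, with $x_l\in T^{a_l}V$ for all $l$. For $j<l$, the sums $k_{j,l}=n_{j+1}+\cdots+n_l$ will lie in $F$ and will satisfy
\begin{equation}\label{spokes}
T^{Q[k_{j,l}]}x_l\in T^{a_j}V_Q\qquad\text{for all }Q\in(\cA\cup\cB)\setminus\{0\}.
\end{equation}
This will finish the proof. Indeed $a_j=a_l$ for some $j<l$, and then $T^{-a_l}x_l$ belongs to $T^{-Q[k_{j,l}]}V_Q$ for every $Q\in\cA\cup\cB$, including $Q=0$.

Choose $x_0$ arbitrarily, and $a_0$ with $x_0\in T^{a_0}V$. Suppose the construction has reached $x_l$. Take an open neighbourhood $U\subset T^{a_l}V$ of $x_l$ such that \eqref{spokes} holds with $x_l$ replaced by any point of $U$. Put $K=\{0\}\cup\{k_{j,l}:j<l\}$ and
\[
\cA'=\{\partial_kQ:Q\in\cA,\ k\in K\},\qquad
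\cB'=\{\partial_kQ:Q\in\cB\setminus\{0\},\ k\in K\}.
\]
By (P1), we have $\cA'\subset L$ and $\cB'\subset L_0$, and $\cB'$ is a successor of $(\cB,0)$.

Attach $T^{a_l}V_Q$ to each $Q\in\cA$, and attach $U$ to every other member of $\cA'\cup\cB'$. By \eqref{distinct}, each $\partial_kQ$ with $k\in K\setminus\{0\}$ receives the set $U$. The image under $\pi$ of every attached set contains $\pi(U)$, so this is a problem. By the induction hypothesis it is solvable. Solve it with an integer $n_{l+1}\in\bigcap_{k\in K}(F-k)$ that satisfies \eqref{cocycle} for all $k\in K$ and $Q\in\cA\cup\cB$. Let $x_{l+1}$ be a point of the resulting intersection.

Let $Q\in(\cA\cup\cB)\setminus\{0\}$. For $j<l$ we have
\[
T^{Q[k_{j,l+1}]}x_{l+1}=T^{Q[k_{j,l}]}\,T^{\partial_{k_{j,l}}Q[n_{l+1}]}x_{l+1}\in T^{Q[k_{j,l}]}U\subset T^{a_j}V_Q .
\]
For $j=l$, condition \eqref{spokes} at stage $l+1$ holds directly if $Q\in\cA$, and it follows from $U\subset T^{a_l}V$ if $Q\in\cB$. Finally choose $a_{l+1}$ with $x_{l+1}\in T^{a_{l+1}}V$.
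\end{proof}

\subsection{Proofs of Theorems \ref{strong} and \ref{thmB}}\

\begin{proof}[Proof of Theorem \ref{strong}]
Sets with at most one element are good. For a larger set $\cA$, let $s\geq1$ be least such that $\cA$ lies in one coset of $\cP_s$. Let $c\geq2$ be the number of cosets of $\cP_{s-1}$ that $\cA$ meets. We use induction on $(s,c)$, ordered lexicographically. By (P1), each $\partial_k\cA$ has the same pair $(s,c)$ as $\cA$. So by Lemma \ref{onevertex} it suffices to solve special problems.

\medskip
\noindent\textbf{Case 1: $s=1$.} Translate so that the exceptional member is $0$, with set $V'$. The other members $Q_i$ all carry one set $V$, which we shrink so that $\pi(V)\subset\pi(V')$. Any $F\in\cF$ contains a set $B\setminus\cE$, with $B$ nil-Bohr$_0$ and $\cE$ null, on which $Q_i[n]=\nint{\gamma_in}$ for all $i$.

Take $r$ for $B$ as in (F3). Apply Lemma \ref{beatty} to the set of all slopes $j\gamma_i$ with $1\le j\le r$. Among the resulting integers $n$, choose one such that none of $n,2n,\ldots,rn$ lies in $\cE$. Some $jn$ with $j\le r$ lies in $B$, and this $jn$ solves the problem.

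\medskip
\noindent\textbf{Case 2: $s\geq2$.} Among the $c$ cosets of $\cP_{s-1}$ met by $\cA$, let $L_0$ be one that does not contain the exceptional member. Let $L$ be the union of the other $c-1$. By the induction hypothesis all finite subsets of $L$ are good, so Lemma \ref{focus} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\cE_0$ be the complement of the union of the pieces of $q_0,\ldots,q_d$. For ordinary polynomials we can take $Y$ to be a point and $\Z$ to be the only piece.

Let $n_0\notin\cE_0$ be as in the theorem. After an affine change of the variable we have $n_0=0$, $z\in O$, and $q_i(n)=Q_i[n]$ on $N(z,O)$. The polynomials $Q_i-q_i(0)$ belong to $\cP$. They are distinct, because the family is essentially distinct. By hypothesis the sets $T^{-q_i(0)}U_i$ form a problem on them.

By Theorem \ref{strong}, every member of $\cF$ contains an $n$ with $\bigcap_iT^{-q_i(n)}U_i\neq\emptyset$. The complement of every null set belongs to $\cF$, so the set of such $n$ is not null.
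\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{secC}

\begin{proof}[Proof of Theorem \ref{thmC}]
Furstenberg's correspondence principle gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. For (3)$\Rightarrow$(4), write $Z=TU\cup\ldots\cup T^rU$ and fix $x\in Z$. Colour $a\in\Z$ by the least $j$ with $T^ax\in T^jU$.

Assume (4), and put $q_0=0$. We prove (1) in three steps.

\medskip
\noindent\textbf{Step 1: choice of a piece.} We claim that some piece $E$ of $q_0,\ldots,q_d$ has the following property:
\begin{quote}
$(*)$ for every minimal nilsystem and every non-empty open set $U$ in it, there is $n\in E$ with $\bigcap_{i=0}^dT^{-q_i(n)}U\neq\emptyset$.
\end{quote}
Suppose not, and choose a counterexample $(Z_E,U_E)$ for each piece. In $\prod_EZ_E$ take the orbit closure of a point of $\prod_EU_E$. This is a minimal nilsystem. The trace of $\prod_EU_E$ on it has no return time in any piece, which contradicts (4).

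Fix a piece $E$ with property $(*)$. If $q_i-q_j$ is constant on $E$, then the constant is $0$, as one sees by applying $(*)$ to one point of a long periodic orbit. After discarding repetitions, we may therefore assume that no difference $q_i-q_j$ with $i\neq j$ is constant on $E$.

\medskip
\noindent\textbf{Step 2: nilsystems.} Let $(Z,m,T)$ be a minimal nilsystem, and let $\lambda$ be the measure of Lemma \ref{semialg} for the piece $E$. Let $U\subset Z$ be non-empty and open. By $(*)$ there is $n_0\in E$ for which the open set $U'=\bigcap_iT^{-q_i(n_0)}U$ is non-empty. By Lemma \ref{return}, for each $x\in U'$ the set of $n\in E$ with $x\in\bigcap_iT^{-q_i(n)}U$ is syndetic. Fatou's lemma gives $\lambda(U^{d+1})>0$. By Lemma \ref{wing},
\begin{equation}\label{nilpos}
\lim_{|I|\to\infty}\E_{n\in I}1_E(n)\,m\Big(\bigcap_{i=0}^dT^{-q_i(n)}A\Big)>0\qquad\text{whenever }m(A)>0.
\end{equation}

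\medskip
\noindent\textbf{Step 3: general systems.} By the ergodic decomposition and Fatou's lemma we may assume that $(X,\mu,T)$ is ergodic. Apply Theorem \ref{ergodic} with each index in turn in the role of $0$. It shows that, in the average over $n\in E$, every factor $1_A$ may be replaced by $\E(1_A|\cZ_\infty)$. This function is at least $\delta1_{A'}$ for some $\delta>0$ and some $\cZ_\infty$-measurable set $A'$ of positive measure.

By martingale convergence there is a nilsystem factor $\cZ$ of $\cZ_\infty$ for which the set
\[
A''=\Big\{\E(1_{A'}|\cZ)>1-\frac1{2(d+1)}\Big\}
\]
has positive measure. As in \cite[Lemma 2.1]{BLL}, conditioning on $\cZ$ gives
\[
\mu\Big(\bigcap_{i=0}^dT^{-q_i(n)}A'\Big)\geq\frac12\,\mu\Big(\bigcap_{i=0}^dT^{-q_i(n)}A''\Big)\qquad\text{for every }n.
\]
Now \eqref{nilpos}, applied to $A''$, proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
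Suppose that $q,2q,\ldots,dq$ satisfies Theorem \ref{thmC}(1) for every $d$, and let $B$ be nil-Bohr$_0$. Take $S$ and $d$ as in (F5). By Theorem \ref{thmC}(2), $q(n)\in B$ for a syndetic set of $n$.

Conversely, suppose that $\{n:q(n)\in B\}$ is not null for every nil-Bohr$_0$ set $B$. Let $p_1,\ldots,p_d\in\Z[t]$ vanish at $0$, and let $U$ be an open neighbourhood of a point $x$ of a minimal nilsystem. By (F4), the set $B=\{a:T^{p_i(a)}x\in U\text{ for all }i\}$ is nil-Bohr$_0$. So the family $p_1(q),\ldots,p_d(q)$ satisfies Theorem \ref{thmC}(4), and hence (1).
\end{proof}

\end{document}
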